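\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\i{^{-1}}
\newcommand{\tw}{\tilde w}
\newcommand{\BR}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cyclic shifts and a power series]{Cyclic shifts of combinatorial pieces via a power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an element $w$ of a Coxeter group and a set $J$ of simple reflections we attach a linear form on the roots with values in $\BR[[t]]$. Its signs determine the element of $W_J$ that conjugates $w$ to its standard representative. This gives a short, self-contained proof of He's theorem on cyclic shifts of combinatorial pieces. As an application, we prove He's theorem on induction functors for parabolic character sheaves by computing one fiber product, with no use of cyclic shifts of pieces.
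\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Partial conjugation and combinatorial pieces}
Let $W$ be the Weyl group of a reductive group $G$, and let $J$ be a set of simple reflections. In the introduction we leave out the twist by a diagram automorphism. For $w'$ of minimal length in $W_J w'$, let $I$ be the largest subset of $J$ normalized by $w'$. By \cite[Corollary 2.6]{He07} and \cite[Proposition 2.2]{He23}, each $w \in W$ has a unique expression
\[\tag{a} w=x\, u w'\, x\i,\]
with $w'$ as above, $u \in W_I$, and $x \in W_J$ of minimal length in $x W_I$.

In \cite{He23}, He calls $(w, K)$ a combinatorial piece if $w$ permutes the simple roots indexed by $K$, and extends the notion of cyclic shift to such pairs. He proves two theorems. The first is \cite[Theorem 3.2]{He23}: if $K \subset J$ and $w$ has minimal length in its $W_J$-conjugacy class, then
\[\tag{b} \text{cyclic shifts in $W_J$ lead from $(w, K)$ to $(u w', x\i K x)$.}\]
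The second is \cite[Theorem 4.3]{He23}, which is used by Li, Nadler and Yun \cite{LNY}. It concerns Lusztig's functor $f^J_{J'}$ on parabolic character sheaves, for $J \subset J'$. If $w$ indexes a $G$-stable piece for $J$, has minimal length in its $W_{J'}$-conjugacy class, and is written as in (a) relative to $J'$, then
\[\tag{c} \text{between the pieces $w$ and $w'$, the functor $f^J_{J'}$ is $\Ind \circ \Ad(\dot x)\i$.}\]
The purpose of this paper is to give simpler proofs of (b) and (c). The precise statements are Theorems \ref{thm:cyc} and \ref{thm:main}.

\subsection{Representatives}
The proof of (b) in \cite{He23} starts from B\'edard's sequences \cite{Be} and the classification of partial conjugacy classes in \cite{He07}. It runs two inductions along these sequences, and then constructs $x$ from a recursively defined sequence of quadruples. We use none of this. Let $\lambda$ be the linear form equal to $0$ on the simple roots in $J$ and to $1$ on the other simple roots, and put
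\[h_w(\a)=\sum_{n \ge 0} \lambda(w^{-n} \a)\, t^n,\]
where $t$ is a positive infinitesimal. We show that
\[\tag{d} \text{for $\a>0$, we have $x\i \a<0$ if and only if $h_w(\a)<0$.}\]
This gives both the existence and the uniqueness in (a). Moreover, if $x \neq 1$, a simple root at which $h_w$ is smallest is a left descent of both $x$ and $w$. Statement (b) follows by induction on the length of $x$. The argument needs only textbook facts on roots, and it applies to all Coxeter groups of finite rank.

The method has several relatives. For symmetric groups, the sign of $h_w$ compares two periodic words lexicographically, as in the bijection of Gessel and Reutenauer \cite{GR}. He and Nie \cite{HN} obtain cyclic shifts by moving a chamber towards an eigenspace of $w$; see also \cite{Ni} for partial conjugation. Following a root under the powers of $w$ also underlies the convex elements of Ivanov and Nie, see \cite{NTY}. We have not found formula (d) in the literature.

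\subsection{Applications to parabolic character sheaves}
In \cite{He23}, statement (c) is deduced from (b). Each cyclic shift of pieces is lifted to an isomorphism of stacks \cite[Proposition 3.1]{He23}, and the composite is then compared with the correspondences that define the two functors.

Our proof uses neither (b) nor these isomorphisms. We restrict the correspondence defining $f^J_{J'}$ to a coset of a Levi subgroup, and find that it becomes the correspondence defining $\Ind$. This comes down to a set-theoretic statement on Borel subgroups, Lemma \ref{lem:borel}, which follows from the common descent above and a fixed point argument. Besides the Bruhat decomposition and base change, we quote only the description of a single $G$-stable piece from \cite{Lu} and \cite{He07a}. That description is needed to formulate (c), and it is quoted in \cite{He23} as well.

\section{Partial conjugation}

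\subsection{Roots}
Let $(W, S)$ be a Coxeter system with $S$ finite, $\ell$ its length function, and $\d$ an automorphism of $(W, S)$. Let $V$ be the real reflection representation, $\Pi=\{\a_s; s \in S\}$ its basis of simple roots, and $\Phi=\Phi^+ \sqcup \Phi^-$ the set of roots. We let $\d$ act on $V$ by permuting $\Pi$, and write $\tw=w \d \in GL(V)$ for $w \in W$.

For $H \subset S$, let $V_H$ be the span of $\Pi_H=\{\a_s; s \in H\}$, and put $\Phi_H=\Phi \cap V_H$. The sets of shortest representatives for $W/W_H$ and $W_H \backslash W$ are $W^H$ and ${}^H W$. Put
\[N(w)=\{\a \in \Phi^+; w\i \a \in \Phi^-\}=\{\a \in \Phi^+; \tw\i \a \in \Phi^-\}.\]
We use the following standard facts; see \cite[Chapters 2--4]{BB}.

\begin{enumerate}
\item[(R1)] $N(w)$ is finite, and $N(a) \subset N(w)$ if and only if $\ell(w)=\ell(a)+\ell(a\i w)$. In particular, $N(w)$ determines $w$.

\item[(R2)] Each $w$ is uniquely a product $a y$ with $a \in W_H$ and $y \in {}^H W$. We have $y\i \Phi_H^+ \subset \Phi^+$ and $N(a)=N(w) \cap \Phi_H$.

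\item[(R3)] If $y \in {}^H W$, $\b \in \Phi_H$ and $y\i \b \in \Pi$, then $\b \in \Pi_H$.
\end{enumerate}

For (R3), note that $\b$ is positive. So the simple root $y\i \b$ is a nonnegative combination of the positive roots $y\i \a_s$, $s \in H$, and only one of them can occur.

For $J \subset S$ and $w \in {}^J W$, let $I(J, w, \d)$ be the largest $K \subset J$ with $w \d(K) w\i=K$, or equivalently with $\tw \Pi_K=\Pi_K$. For any $w \in W$, we write $W_J \cdot_\d w=\{x w \d(x)\i; x \in W_J\}$.

\subsection{The series $h_w$}\label{sec:h}
Fix $J \subset S$. Define $\lambda \in V^*$ by $\lambda(\a_s)=0$ for $s \in J$ and $\lambda(\a_s)=1$ for $s \notin J$. Order $\BR[[t]]$ totally by calling a series positive if its lowest nonzero coefficient is positive. For $w \in W$, define a linear map
\[h_w: V \to \BR[[t]], \qquad h_w(v)=\sum_{n \ge 0} \lambda(\tw^{-n} v)\, t^n.\]
It has the following properties.

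(a) {\it $h_w(\a)=t\, h_w(\tw\i \a)$ for $\a \in \Phi_J$.}

(b) {\it $h_{x\i w \d(x)}=h_w \circ x$ for $x \in W_J$.}

(c) {\it If $K \subset J$ and $\tw \Pi_K=\Pi_K$, then $h_w(V_K)=0$, and $h_{u w}=h_w$ for $u \in W_K$.}

Indeed, (a) holds because $\lambda(V_J)=0$, and (b) because $\lambda$ is $W_J$-invariant. For (c), note that $\lambda$ factors through $V/V_K$, on which $\tw$ and $u \tw$ induce the same map.

We call $h_w$ {\it dominant} if $h_w(\a_s) \ge 0$ for all $s \in S$. Its {\it type} is then $I=\{s \in S; h_w(\a_s)=0\}$. The constant terms show that $I \subset J$. By linearity,

(d) {\it if $h_w$ is dominant of type $I$, then it is $W_I$-invariant, and it is positive on $\Phi^+ \setminus \Phi_I$, zero on $\Phi_I$ and negative on $\Phi^- \setminus \Phi_I$.}

\begin{lemma}\label{lem:descent}
If $h_w$ is not dominant, then there is $s \in J$ with $h_w(\a_s)<0$ and $\a_s \in N(w)$.
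\end{lemma}

\begin{proof}
Choose $s \in S$ with $m=h_w(\a_s)$ smallest. Then $m<0$, so its constant term is not $1$, and $s \in J$. A positive root $\b=\sum c_r \a_r$ satisfies $h_w(\b) \ge (\sum c_r)\, m$. By (a), $h_w(\tw\i \a_s)=m/t$, which is smaller than every real multiple of $m$. So the root $\tw\i \a_s$ is negative.
\end{proof}

\begin{lemma}\label{lem:dom}
Write $w=u w'$ with $u \in W_J$ and $w' \in {}^J W$. Then $h_w$ is dominant if and only if $u \in W_{I(J, w', \d)}$. In this case its type is $I(J, w', \d)$.
\end{lemma}

\begin{proof}
Let $u \in W_{I(J, w', \d)}$. By (c), $h_w=h_{w'}$. This map is dominant by Lemma \ref{lem:descent}, and its type contains $I(J, w', \d)$ by (c).

Conversely, let $h_w$ be dominant of type $I$. By (a) and (d), $\tw\i$ preserves $V_I$ and maps $\Phi_J^+ \setminus \Phi_I$ into $\Phi^+$. Thus $N(w) \cap \Phi_J=N(w) \cap \Phi_I$, and $u \in W_I$ by (R1) and (R2). Therefore $(w' \d)\i$ permutes $\Phi_I$. It preserves signs there because $w' \in {}^J W$, so it permutes $\Pi_I$. Hence $I \subset I(J, w', \d)$.
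\end{proof}

\subsection{Representatives}
The first assertion below is known from \cite[Corollary 2.6]{He07} and \cite[Proposition 2.2]{He23}. We prove it again, together with the formula for $x$.

\begin{proposition}\label{prop:nf}
For each $w \in W$, there is exactly one triple $(w', x, u)$ such that, with $I=I(J, w', \d)$,
\[w' \in {}^J W, \quad x \in W_J \cap W^I, \quad u \in W_I, \quad x\i w \d(x)=u w'.\]
It has the following properties.

(1) $N(x)=\{\a \in \Phi^+; h_w(\a)<0\}$.

(2) If $x \neq 1$, then $\a_s \in N(x) \cap N(w)$ for some $s \in J$.

(3) If $K \subset J$ and $\tw \Pi_K=\Pi_K$, then $x\i \Pi_K \subset \Pi_I$.
\end{proposition}

\begin{proof}
Let $\Sigma(w)$ be the right side of (1). This set is finite, even for infinite $W$. Indeed, by the Cayley--Hamilton theorem, a nonzero $h_w(\a)$ has its lowest term in a degree $n<|S|$. So each root of $\Sigma(w)$ is made negative by some $\tw^{-n}$ with $0 \le n<|S|$, and (R1) applies.

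If $h_w$ is not dominant, take $s$ as in Lemma \ref{lem:descent}. By \S\ref{sec:h} (b), $\Sigma(s w \d(s))=s(\Sigma(w) \setminus \{\a_s\})$. Repeating this, we find $x \in W_J$ such that $h_{x\i w \d(x)}=h_w \circ x$ is dominant, say of type $I$. Since this map is $W_I$-invariant, we may take $x \in W^I$. Lemma \ref{lem:dom} now provides a triple.

Let $(w', x, u)$ be any triple. By Lemma \ref{lem:dom}, $h_w \circ x$ is dominant of type $I$. Let $\a \in \Phi^+$. As $x \in W^I$, the root $x\i \a$ is not in $\Phi_I^-$. So by \S\ref{sec:h} (d), it is negative if and only if $h_w(\a)<0$. This proves (1). Hence $x$ is unique, and so are $u$ and $w'$.

Part (2) follows from (1) and Lemma \ref{lem:descent}. In (3), $h_w$ vanishes on $\Pi_K$ by \S\ref{sec:h} (c), so $x\i \Pi_K \subset \Phi_I$. Now apply (R3) to $x\i \in {}^I W$.
\end{proof}

We call $(w', x, u)$ the {\it $J$-triple} of $w$. If $x=a x_1$ with $\ell(x)=\ell(a)+\ell(x_1)$, then $a \in W_J$ and $x_1 \in W_J \cap W^I$. So $(w', x_1, u)$ is the $J$-triple of $a\i w \d(a)$. This allows induction on $\ell(x)$.

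\begin{example}
Take $W=S_5$, $\d=1$, $J=\{s_1, s_3\}$ and $w=s_1 s_2 s_1 s_3 s_2 s_4$. Then $w\i \a_1=-\a_3-\a_4$ and $w\i \a_3=\a_1$, so
\[h_w(\a_1)=-t+\cdots, \qquad h_w(\a_3)=-t^2+\cdots.\]
Thus $x=s_1 s_3$ and $x\i w x=s_2 s_1 s_3 s_2 s_4 s_3$, in agreement with \cite[Example 4.2]{He23}. Of the two left descents of $x$, only $s_1$ is a left descent of $w$. It is the one at which $h_w$ is smallest.
\end{example}

\section{Cyclic shifts of pieces}

\subsection{Combinatorial pieces}
The following definitions are those of \cite[\S 3]{He23}, which extend the cyclic shifts of Brou\'e and Michel \cite{BM}. A pair $(w, K)$ with $w \in W$ and $K \subset S$ is a {\it $\d$-combinatorial piece} if $w \in {}^K W$ and $w \d(K) w\i=K$, that is, if $\tw \Pi_K=\Pi_K$. For two such pieces and $a \in W$, the notation $(w, K) \stackrel{a}{\approx}_\d (w_1, K_1)$ means that
\[w_1=a\i w \d(a), \quad K_1=a\i K a, \quad \ell(w)=\ell(a)+\ell(a\i w)=\ell(w_1).\]
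These moves, for $a \in W_J$, generate an equivalence relation $\approx_{J, \d}$.

\subsection{Minimal length elements}
We can now prove \cite[Theorem 3.2]{He23}.

\begin{theorem}\label{thm:cyc}
Let $K \subset J \subset S$, and let $(w, K)$ be a $\d$-combinatorial piece such that $w$ has minimal length in $W_J \cdot_\d w$. There is exactly one choice of $w' \in {}^J W$, $x \in W_J \cap W^{I(J, w', \d)}$ and $u \in W_{I(J, w', \d)}$ with $x\i w \d(x)=u w'$. For this choice, $x\i K x \subset I(J, w', \d) \subset J$ and
\[(w, K) \approx_{J, \d} (u w', x\i K x).\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:nf} gives everything except the last relation, which we prove by induction on $\ell(x)$. It is trivial for $x=1$. Otherwise choose $s \in J$ with $\a_s \in N(x) \cap N(w)$. Then $s \notin K$. Put $H=K \cup \{s\}$.

Let $y$ be $x$ or $w$. Then $y\i \Pi_K \subset \Pi$, and $y\i \a_s$ is a negative root outside the span of $y\i \Pi_K$. So $y\i(c \a_s+v)$ has a negative coordinate whenever $c>0$ and $v \in V_K$. It follows that
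\[N(x) \cap \Phi_H=\Phi_H^+ \setminus \Phi_K=N(w) \cap \Phi_H.\]

Write $x=a x_1$ with $a \in W_H$ and $x_1 \in {}^H W$. By (R2), $a \neq 1$ and $N(a) \subset N(w)$. So $w_1=a\i w \d(a)$ satisfies
\[\ell(w_1) \le \ell(a\i w)+\ell(a)=\ell(w),\]
and equality holds by the minimality of $w$. Since $x_1\i(a\i \Pi_K) \subset \Pi$, (R3) gives $a\i \Pi_K \subset \Pi_H \subset \Pi_J$. Hence $(w_1, a\i K a)$ is a $\d$-combinatorial piece, and $(w, K) \stackrel{a}{\approx}_\d (w_1, a\i K a)$. The $J$-triple of $w_1$ is $(w', x_1, u)$, so the induction hypothesis completes the proof.
\end{proof}

\begin{remark}
(1) The element $a$ is one of the elementary conjugators of parabolic subgroups studied in \cite{De} and \cite{BH}. For finite $W_H$, it is the product of the longest elements of $W_K$ and $W_H$.

(2) We did not assume that $W$ or $W_J$ is finite. In particular, the affine Weyl groups of \cite[\S 4.5]{He23} are covered.
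\end{remark}

\section{Parabolic character sheaves}

\subsection{The $G$-stable pieces}
From now on, $W$ is the Weyl group of a connected reductive group $G$ over an algebraically closed field, with Borel subgroup $B$ and maximal torus $T \subset B$. The automorphism $\d$ comes from an automorphism of $G$ preserving $B$ and $T$. We identify the roots of $G$ with $\Phi$ up to positive scalars, and choose representatives $\dot w \in N_G(T)$. Let $P_J=L_J U_J$ be the standard parabolic subgroup of type $J$, with $L_J \supset T$ and unipotent radical $U_J$. We write $\Sh(-)$ for the derived category of sheaves.

We work in the coset $D=G \d$ of $G \rtimes \langle \d \rangle$, where $\d$-conjugation becomes ordinary conjugation. The group
\[E_J=\{(y_1, y_2) \in P_J \times P_J; y_1 U_J=y_2 U_J\}\]
acts on $D$ by $g \mapsto y_1 g y_2\i$. Parabolic character sheaves live on the stack
\[\CY_J=[D/E_J] \cong \frac{U_J \backslash G/U_{\d(J)}}{\Ad_\d(L_J)}.\]
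For a $\d$-combinatorial piece $(w, K)$, put
\[\CL_{K, w}=[L_K \dot w \d/L_K] \cong \frac{L_K}{\Ad_{\dot w \circ \d}(L_K)},\]
and let $\pr$ be the projection from $P_K \dot w \d P_K=U_K (L_K \dot w \d) U_K$ to $L_K \dot w \d$.

For $w \in {}^J W$, let $D_{J; w}$ be the union of the $P_J$-conjugates of $B \dot w \d B$. The {\it $G$-stable piece} indexed by $w$ is $\CY_{J; w}=[D_{J; w}/E_J]$. Its structure is due to Lusztig \cite{Lu}; the explicit form (1) is \cite[Propositions 1.7 and 1.10]{He07a}.

\begin{proposition}\label{prop:piece}
Let $w \in {}^J W$ and $K=I(J, w, \d)$.

(1) $D_{J; w}$ is locally closed in $D$, and $(y, g) \mapsto y g y\i$ is an isomorphism $P_J \times^{P_K} P_K \dot w \d P_K \to D_{J; w}$.

(2) Let $\pi_{J; w}: \CY_{J; w} \to \CL_{K, w}$ be the map induced by $(y, g) \mapsto \pr(g)$. It is an iterated gerbe for unipotent groups, and $\pi_{J; w}^*: \Sh(\CL_{K, w}) \to \Sh(\CY_{J; w})$ is an equivalence.
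\end{proposition}

In \cite{He07a} the group is adjoint and the pieces are indexed by $W^{\d(J)}$. One passes to the form above by pulling back from the adjoint group and applying $g \mapsto g\i$. This is the form recalled in \cite[\S\S 2.2--2.3]{He23}.

\subsection{The functors}\label{sec:functors}
For $J \subset J'$, consider the natural maps
\[\CY_J \xleftarrow{\ q\ } [D/(E_J \cap E_{J'})] \xrightarrow{\ p\ } \CY_{J'}.\]
Lusztig's functor is $f^J_{J'}=p_! q^*$. For $w \in {}^J W$ and $w' \in {}^{J'} W$, let $i$ and $i'$ be the inclusions of $\CY_{J; w}$ and $\CY_{J'; w'}$, and put
\[f^{J, w}_{J', w'}=(i')^* p_! q^* i_!: \Sh(\CY_{J; w}) \to \Sh(\CY_{J'; w'}).\]

Next, let $(w', K')$ and $(u w', K_1)$ be $\d$-combinatorial pieces with $u \in W_{K'}$ and $K_1 \subset K'$. Put $Q=L_{K'} \cap P_{K_1}$ and $\d'=\Ad(\dot w') \circ \d$. The induction functor $\Ind=\Ind^{(L_{K'}, \d')}_{(L_{K_1}, \dot u)}$ is $b_! \pr^*$ for the correspondence
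\[\tag{a} \CL_{K_1, u w'} \xleftarrow{\ \pr\ } [Q \dot u \dot w' \d Q/Q] \xrightarrow{\ b\ } \CL_{K', w'},\]
where $Q$ acts by conjugation and $b$ comes from the inclusion.

\section{Applications}

\subsection{Borel subgroups}
We write ${}^g B_1=g B_1 g\i$, and $B_1 \xrightarrow{v} B_2$ if the pair of Borel subgroups $(B_1, B_2)$ is $G$-conjugate to $(B, {}^{\dot v} B)$. For $g \in D$ and $y \in G$, the relation ${}^y B \xrightarrow{v} {}^{g y} B$ thus means that $y\i g y \in B \dot v \d B$. Recall that if $\ell(v v')=\ell(v)+\ell(v')$, then $B_1 \xrightarrow{v v'} B_3$ if and only if $B_1 \xrightarrow{v} B_2 \xrightarrow{v'} B_3$ for some $B_2$, and this $B_2$ is unique. The passage from $B_0$ to $B_1$ in the next proof is the device of Deligne and Lusztig \cite[Proof of Theorem 1.6]{DL}.

\begin{lemma}\label{lem:borel}
Let $w$ have minimal length in $W_J \cdot_\d w$, and let $(w', x, u)$ be its $J$-triple. Put $I=I(J, w', \d)$. If $g \in L_I \dot w' \d$ and $y \in P_J$ satisfy $y\i g y \in B \dot w \d B$, then $y \in L_I \dot x\i B$.
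\end{lemma}

\begin{proof}
We use induction on $\ell(x)$. If $x=1$, then $g$ and $y\i g y$ both lie in $P_I \dot w' \d P_I$. So $y \in P_I=L_I B$, by the injectivity in Proposition \ref{prop:piece} (1).

Let $x \neq 1$, and take $s$ as in Proposition \ref{prop:nf} (2). By minimality, $w_1=s w \d(s)$ has length $\ell(s w)+1=\ell(w)$. Its $J$-triple is $(w', x_1, u)$, where $x_1=s x$. Put $B_0={}^y B$. There is a Borel subgroup $B_1 \subset P_J$ with
\[B_0 \xrightarrow{\ s\ } B_1 \xrightarrow{\ s w\ } {}^g B_0 \xrightarrow{\ \d(s)\ } {}^g B_1.\]
Then $B_1 \xrightarrow{w_1} {}^g B_1$. By induction, $B_1={}^{l \dot x_1\i} B$ for some $l \in L_I$.

In particular, the center $Z \subset T$ of $L_I$ normalizes $B_1$. Since $g$ normalizes $Z$, the group $Z$ also normalizes ${}^g B_1$. It therefore normalizes the unique intermediate subgroup ${}^g B_0$, and hence $B_0$.

As $B_1 \xrightarrow{s} B_0$, we have $B_0={}^{l e \dot x\i} B$ for a unique element $e$ of the root subgroup of $\b=x_1\i \a_s$. By uniqueness, $Z$ centralizes $e$. Now $\b>0$, $x \b<0$ and $x \in W^I$, so $\b \notin \Phi_I$. Thus $\b$ is nontrivial on $Z$, and $e=1$.
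\end{proof}

\subsection{Induction functor}
We now prove \cite[Theorem 4.3]{He23}. See \S\ref{sec:hyp} for a misprint in the hypothesis there.

\begin{theorem}\label{thm:main}
Let $J \subset J' \subset S$, and let $w \in {}^J W$ have minimal length in $W_{J'} \cdot_\d w$. Let $(w', x, u)$ be the $J'$-triple of $w$. Put $K=I(J, w, \d)$, $K'=I(J', w', \d)$ and $K_1=x\i K x$. Then the diagram
\[
\xymatrix@C=4em{
\Sh(\CL_{K, w}) \ar[d]_{\Ind \circ \Ad(\dot x)\i} \ar[r]^-{\pi^*_{J; w}}_-{\cong} & \Sh(\CY_{J; w}) \ar[d]^{f^{J, w}_{J', w'}} \\
\Sh(\CL_{K', w'}) \ar[r]^-{\pi^*_{J'; w'}}_-{\cong} & \Sh(\CY_{J'; w'})
}
\]
commutes up to a natural isomorphism. Here $\Ad(\dot x)\i$ transports sheaves along the isomorphism $\CL_{K, w} \to \CL_{K_1, u w'}$, $g \mapsto \dot x\i g \dot x$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nf} (3), $x\i \Pi_K=\Pi_{K_1} \subset \Pi_{K'}$. So $(u w', K_1)$ is a $\d$-combinatorial piece, and $\Ind$ is defined. Put $L=L_{K'}$, $Q=L \cap P_{K_1}$ and $C=L \dot w' \d$.

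The inclusion $C \subset D_{J'; w'}$ gives a section $\sigma: \CL_{K', w'}=[C/L] \to \CY_{J'; w'}$ of $\pi_{J'; w'}$. Thus $\sigma^*$ is inverse to the equivalence $\pi^*_{J'; w'}$, and it suffices to compute $\sigma^* f^{J, w}_{J', w'} \pi^*_{J; w}$.

Since $E_{J'}/(E_J \cap E_{J'})=P_{J'}/P_J$, the fiber product of $[C/L]$ and $q\i(\CY_{J; w})$ over $\CY_{J'}$ is $[F/L]$, where
\begin{align*}
F &=\{(g, y P_J) \in C \times P_{J'}/P_J;\ y\i g y \in D_{J; w}\} \\
&\cong \{(g, y P_K) \in C \times P_{J'}/P_K;\ y\i g y \in P_K \dot w \d P_K\}.
\end{align*}
The second description comes from Proposition \ref{prop:piece} (1). Nilpotents do not affect sheaves, so we use reduced structures throughout. By base change, $\sigma^* f^{J, w}_{J', w'} \pi^*_{J; w}$ is $*$-pullback followed by $!$-pushforward along
\[\tag{a} \CL_{K, w} \longleftarrow [F/L] \longrightarrow \CL_{K', w'},\]
where the two maps send $(g, y P_K)$ to $\pr(y\i g y)$ and to $g$.

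By the definition of $D_{J; w}$, each point of $F$ is represented by a pair $(g, y)$ with $y\i g y \in B \dot w \d B$. By Lemma \ref{lem:borel} for $J'$, the coset $y P_K$ lies in the $L$-orbit of $\dot x\i P_K$. This orbit is $L/Q$, because $x \Phi_{K'}^+ \subset \Phi^+$ and $x \Phi_{K_1}=\Phi_K$. Hence
\[[F/L]=[F_0/Q], \qquad F_0=\{g \in C;\ \dot x g \dot x\i \in P_K \dot w \d P_K\}.\]

To find $F_0$, decompose $C$ into the Bruhat cells $(B \cap L) \dot v \dot u \dot w' \d (B \cap L)$, $v \in W_{K'}$. Conjugation by $\dot x$ takes $B \cap L$ into $B$, so it takes the cell of $v$ into the Bruhat cell of $D$ indexed by $(x v x\i) w$. The cells in $P_K \dot w \d P_K$ are those indexed by $W_K w$. So $F_0$ is the union of the cells with $v \in W_{K_1}$, that is, $F_0=Q \dot u \dot w' \d Q$.

Finally, conjugation by $\dot x$ takes $L_{K_1}$ onto $L_K$, and the unipotent radical of $Q$ into $U_K$. So $\pr(\dot x g \dot x\i)=\dot x\, \pr(g)\, \dot x\i$ for $g \in F_0$. Therefore $\Ad(\dot x)\i$ identifies (a) with the correspondence \S\ref{sec:functors} (a) that defines $\Ind$.
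\end{proof}

\subsection{The length hypothesis}\label{sec:hyp}
The statement of \cite[Theorem 4.3]{He23} asks that $w$ have minimal length in $W_J \cdot_\d w$. This holds for every $w \in {}^J W$, and it is a misprint for $W_{J'} \cdot_\d w$: the proof given there applies \cite[Theorem 3.2]{He23} to the $J'$-triple of $w$.

Minimality for $J'$ cannot be dropped. Take $G=GL_3$, $\d=1$, $J=\emptyset$, $J'=\{s_1\}$ and $w=s_1 s_2 s_1$. Then $(w', x, u)=(s_2, s_1, 1)$ and $K=K'=\emptyset$, so $\Ind$ is the identity. But the fiber of $F$ over $\dot s_2$ is the affine line $B \dot s_1 B/B$. So $f^{J, w}_{J', w'}$ takes the constant sheaf to a complex whose stalk at $\dot s_2$ is concentrated in degree $2$.

\end{document}
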